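\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\csp}{c_{\fC,\mathrm{space}}}
\newcommand{\cti}{c_{\fC,\mathrm{time}}}
\renewcommand{\epsilon}{\varepsilon}
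\numberwithin{equation}{section}

\title[Abscissae via primitive modules]{Abscissae of Weil representation
zeta functions \\ via primitive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corob Cook, Kionke and Vannacci attached to a profinite group a zeta function
counting its absolutely irreducible representations over finite fields. We give
a simpler proof of their bounds for the abscissa of convergence of a free
pro-$\fC$ group, and slightly improve the upper bound. Open subgroups and
primitive modules are counted separately, which makes the enumeration theorems
of Jaikin-Zapirain and Pyber unnecessary. We also give short proofs of the
results on free abelian, free pro-$p$, free pronilpotent and free prosoluble
groups, and of the probabilistic interpretation of the zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

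The representations of a profinite group $G$ over finite fields can be recorded
in a generating function modelled on the Hasse--Weil zeta function. Let
$r^*(G,\F_q,n)$ count the absolutely irreducible representations of dimension
$n$ over $\F_q$. Corob Cook, Kionke and Vannacci \cite{CKV} introduced
\[
 \zeta_G(s)=\exp\Bigl(\sum_{p\text{ prime}}\ \sum_{n,j\ge1}
 \frac{r^*(G,\F_{p^j},n)}{j}\,p^{-snj}\,|\mathbb{P}^{n-1}(\F_{p^j})|\Bigr).
\]
The series converges for large $s$ if $G$ has \emph{UBERG}, that is, if
$r^*(G,\F_q,n)\le q^{cn}$ for a constant $c$. The \emph{abscissa} $a(G)$ is the
infimum of the real $s\ge1$ at which it converges. The main results of
\cite{CKV} concern the abscissae of relatively free groups, and our aim is to
simplify their proofs. We keep the lettering of the theorems of that paper. Its
Theorems B, E, F and G are neither used nor reproved here.

The definition of $\zeta_G$ is explained by the probability $P_R(R,\ell)$ that
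$\ell$ Haar-random elements generate a profinite ring $R$ as a left module.

\begin{thmA}
If $G$ has UBERG and $R=\widehat{\Z}\llbracket G\rrbracket$, then
$P_R(R,\ell)=\zeta_G(\ell)^{-1}$ for every integer $\ell\ge1$, where the
right-hand side is read as $0$ if the series diverges.
\end{thmA}

Write $F^p_r$, $F^{nil}_r$ and $F^{sol}_r$ for the free pro-$p$, pronilpotent and
prosoluble groups of rank $r$. Put $c_{nil}=\log32/\log9$ and
$c_{sol}=c_{nil}+2/3$. Given a prime $p$, let $q_k$ be the least prime power
congruent to $1$ modulo $p^k$, and put
\[
 K(p)=\liminf_{k\to\infty}\frac{\log q_k}{k\log p},\qquad
 K'(p)=\inf_{k\ge1}\frac{\log q_k}{(k+\frac1{p-1})\log p}.
\]

\begin{thmC}
For every prime $p$ and every $r\ge1$ the following hold.
\begin{enumerate}[(i)]
\item $a(\widehat{\Z}^r)=r+1$.
\item $r/K(p)\le a(\Z_p^r)\le (r-1)/K(p)+1$.
\item $a(F^p_r)=(r-1)/K'(p)+1$ for odd $p$, and $a(F^2_r)=c_{nil}(r-1)+1$.
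\item $a(F^{nil}_2)=3$, and $a(F^{nil}_r)=c_{nil}(r-1)+1$ for $r>2$.
\item $a(F^{sol}_r)=c_{sol}(r-1)+1$ for $r\ge2$.
\item $a(G)\le r+1$ for every pronilpotent group $G$ of rank $r$.
\end{enumerate}
\end{thmC}

Our principal target is the hardest result of \cite{CKV}, which allows
non-abelian composition factors. An \emph{NE-formation} is a class $\fC$ of
finite groups closed under quotients, finite subdirect products, normal
subgroups and extensions. Its free pro-$\fC$ group of rank $r$ is denoted by
$F_r^{\fC}$.

A \emph{natural pair} $(L,U)$ over $\F_q$ consists of $U=\F_q^\beta$ and a
quasisimple, absolutely irreducible group $L\le\GL_\beta(q)$ which is either a
classical group on its natural module or an alternating group on its fully
deleted permutation module. Let $N_L$ be the normaliser of $L$ in the full
semilinear group $\GaL_\beta(q)$. Let $\cN$ be the set of natural pairs with
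$L\in\fC$, up to conjugacy. If $\Alt(c_0)$ is the largest alternating group in
$\fC$ and $\gamma=(c_0!)^{1/(c_0-1)}$, then the constants of \cite{CKV} are
\[
 \csp=\sup_{(L,U)\in\cN}\frac{\log(\gamma|N_L|)}{\log|U|},\qquad
 \cti=\limsup_{(L,U)\in\cN,\ q\to\infty}\frac{\log|N_L|}{\log|U|}.
\]

\begin{thmD}
There is an absolute constant $C_0$ with the following property. Suppose that
the NE-formation $\fC$ contains all groups of prime order, that its classical
groups have bounded dimension, and that its largest alternating group has
degree $c_0>C_0$. Then for all $r\ge1$
\[
 \csp(r-1)+1\le a(F^{\fC}_r)\le
 \max\bigl(\csp(r-1)+1,\ \cti(r-1)+2\bigr).
\]
For $r\ge2$ the last summand $2$ can be replaced by $3/2$.
\end{thmD}

The hypotheses are the standing assumptions of \cite[Section 5.9]{CKV}, where
$C_0$ is likewise an absolute constant that is not evaluated. The last assertion
is a small improvement.

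The original proof of the upper bound sorts the irreducible linear groups in
$\fC$ into six classes, bounds the order and the number of the groups in each,
and compares the results with an auxiliary series. It uses three results of
Jaikin-Zapirain and Pyber \cite{JP}: the enumeration of transitive groups, the
enumeration of irreducible linear groups, and the structure of large primitive
linear groups. We know of no other proof; the later papers \cite{JK,Kionke} on
the abscissa treat procyclic groups.

We use none of these three results, and we never bound the order of an
imprimitive group. Every simple module is induced from a primitive module of an
open subgroup, so it suffices to count those two things. The subgroups are
counted by a telescoping product. The primitive modules, apart from the natural
ones, need only a very crude estimate. The remaining obstacle, that $\fC$ need
not be closed under subgroups, is removed for both counts by
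Lemma~\ref{lem:foreign}. The classification of finite simple groups still
enters, through the facts listed at the start of Section~\ref{sec:proC}.

Several ideas are borrowed. Theorem~A is proved with the matrix count of
\cite{CKV}, and only the route to it is shorter. The lower bound follows
\cite[Section 5.3]{CKV} in using induction and wreath products, but replaces the
cohomological step by a choice of two values of a homomorphism. Counting
homomorphisms into overgroups, and the cited order and conjugacy class bounds
in Theorem~C, are also as in \cite{CKV}. Counting along maximal chains is a
standard device in subgroup growth \cite{LuSe}. Lemma~\ref{lem:overgroups} is a
coarse form of Aschbacher's reduction \cite{Asch}, and its dichotomy is close to
\cite[Proposition 5.7]{JP}.

\vspace*{1em}
\noindent\textit{Notation.}
Modules are finite, and actions and homomorphisms are continuous. Unless a field
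is indicated, $\GL(W)$, $\End(W)$, dimension, irreducibility and primitivity
refer to the prime field. Primitive linear groups are irreducible by definition.

\section{Simple modules and probability}\label{sec:simple}

We begin by writing $\zeta_G$ as a product over the isomorphism classes of simple
$G$-modules $V$. Let $q_V$ be the order of the field $E_V=\End_G(V)$, and let
$n_V=\dim_{E_V}V$.

A simple module over $k=\F_{p^j}$ is, over $\F_p$, a sum of copies of a single
$V$. It is therefore a module for $M_{n_V}(k\otimes_{\F_p}E_V)$. Hence the
absolutely simple modules over $k$ are the $k\otimes_{E_V}V$, one for each $V$ and
each embedding $E_V\to k$. There are $[E_V:\F_p]$ embeddings if $|k|=q_V^m$ for
some $m$, and none otherwise. So $V$ contributes
$\sum_{m\ge1}\frac1m|V|^{-sm}\sum_{i<n_V}q_V^{im}$ to $\log\zeta_G(s)$, and for real
$s\ge1$
\begin{equation}\label{eq:euler}
 \zeta_G(s)=\prod_V\prod_{i=0}^{n_V-1}\bigl(1-q_V^i|V|^{-s}\bigr)^{-1}\in[1,\infty].
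\end{equation}

\begin{proof}[Proof of Theorem A]
Elements $x_1,\dots,x_\ell$ fail to generate $R$ if and only if they lie in an
open maximal left ideal, that is, they annihilate a common non-zero vector in
some simple module $V$. By the density theorem, $R$ maps onto the product of the
rings $M_{n_V}(E_V)$ over any finite set of $V$. So these countably many events
are independent, and on each $V$ the $x_i$ stack up to a uniformly random
$\ell n_V\times n_V$ matrix. Its columns are linearly independent with
probability $\prod_{i<n_V}(1-q_V^i|V|^{-\ell})$. Now apply \eqref{eq:euler}.
\end{proof}

In \eqref{eq:euler} we have $q_V^i|V|^{-s}\le1/2$ and
$\sum_iq_V^i=(|V|-1)/(q_V-1)$. Thus $\zeta_G(s)$ is finite exactly when
\[
 Z_G(s)=\sum_V\frac{|V|^{1-s}}{q_V-1}
\]
is finite. The weights in this sum are convenient for counting homomorphisms.
Define the \emph{mass} of a set of homomorphisms from a group $H$ to a finite
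group $\Delta$ to be its cardinality divided by $|\Delta|$. By the
orbit--stabiliser theorem, the homomorphisms $H\to\GL(V)$ which afford a given
simple module $V$ have mass $1/(q_V-1)$.

\begin{lem}\label{lem:mass}
Let $\Gamma\le\Delta$, and let $X$ be a set of homomorphisms $H\to\Gamma$ closed
under conjugation by $\Gamma$. The $\Delta$-conjugates of the elements of $X$
have mass at most $|X|/|\Gamma|$. This is at most $|\Gamma|^x$ if $H$ is generated
by $x+1$ elements.
\end{lem}
\begin{proof}
The set $X$ has at most $|\Delta:\Gamma|$ conjugates, and $|X|\le|\Gamma|^{x+1}$.
\end{proof}

\section{A lower bound for abscissae}\label{sec:lower}

One construction supplies the lower bounds for free pro-$p$, prosoluble and
pro-$\fC$ groups.

\begin{prop}\label{prop:lower}
Let $\fC$ be an NE-formation containing a group of prime order $\ell$, a
non-trivial irreducible group $S\le\GL(U)$, and a transitive group $T$ of degree
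$k\ge2$. Put $\tau=|T|^{1/(k-1)}$. Then
\[
 a(F_r^{\fC})\ge\frac{\log(\tau|S|)}{\log|U|}(r-1)+1.
\]
\end{prop}
\begin{proof}
We may assume $r\ge2$. We first prove the bound without the factor $\tau$. Let
$\Phi$ be the abstract free group on $g_1,\dots,g_r$, and let $t$ be a large
power of $\ell$. Let $N$ be the kernel of the map $\Phi\to\Z/t\Z$ sending $g_1$ to
$1$ and the other generators to $0$. It is free on $g_1^t$ and the elements
$g_1^ig_jg_1^{-i}$ with $0\le i<t$ and $j\ge2$. Put $h=g_1^{t/\ell}$ and consider
the surjections $\phi\colon N\to S$ with
\[
 \phi(g_2)=1,\qquad \phi(hg_2h^{-1})\ne1.
\]
These conditions and surjectivity can be ensured by prescribing $|S|+2$ values on
the basis. So there are $\gg|S|^{t(r-1)}$ such maps, with a constant independent
of $t$.

The element $h$ does not normalise $\ker\phi$, and $hN$ lies in every non-trivial
subgroup of $\Phi/N$. Hence $\ker\phi$ has $t$ distinct conjugates. Let $N$ act on
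$U$ through $\phi$. Then $V=\Ind_N^\Phi U$ restricts to a sum of $t$ pairwise
non-isomorphic simple $N$-modules, so $V$ is simple and $q_V\le|U|$. The image of
$\Phi$ in $\GL(V)$ is an extension of a subdirect power of $S$ by a cyclic
$\ell$-group, so $V$ is an $F_r^{\fC}$-module. Each $V$ arises from at most
$t|\GL(U)|$ maps $\phi$. Therefore
\[
 Z_{F_r^{\fC}}(s)\gg t^{-1}\bigl(|S|^{r-1}|U|^{1-s}\bigr)^t,
\]
and letting $t\to\infty$ gives the bound without $\tau$.

The group $S\wr T\in\fC$ is irreducible on $U^k$, and
$\tau|S\wr T|=(\tau|S|)^k$. Replacing $(S,U)$ by $(S\wr T,U^k)$ thus preserves
$\log(\tau|S|)/\log|U|$. On repeating this, $\log\tau/\log|U|$ tends to $0$, and the
proposition follows.
\end{proof}

\section{Abscissae of prosoluble groups}\label{sec:soluble}

This section contains the proof of Theorem~C. Theorem~D depends on it only for
the value $a(\widehat\Z)=2$. Throughout, $q$ runs over prime powers and $\ell$ over
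primes. The definition of $\zeta_G$ gives
\begin{equation}\label{eq:crude}
 \log\zeta_G(s)\le2\sum_{q,n}r^*(G,\F_q,n)\,q^{n(1-s)-1}.
\end{equation}
We quote three facts about soluble linear groups.
\begin{enumerate}[(a)]
\item A completely reducible subgroup of $\GL(V)$ has order at most
$|V|^{c_{nil}}$ if it is nilpotent, and at most $|V|^{c_{sol}}$ if it is soluble
\cite{Palfy,Wolf}.
\item The maximal irreducible soluble subgroups of $\GL_n(\ell)$ form at most
$e^{o(n)}$ conjugacy classes, uniformly in $\ell$ \cite[Theorem 14.1]{BNV}.
\item An irreducible soluble subgroup of $\GL_n(\ell)$ has an abelian normal
subgroup of index bounded in terms of $n$ (Mal'cev; see \cite[Chapter 3]{Weh}).
That subgroup spans a commutative semisimple algebra, so it has order less than
$\ell^n$.
\end{enumerate}

\subsection{Pronilpotent groups of finite rank}
Let $G$ be pronilpotent of rank $r$, so that every open subgroup has $r$
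generators. Fix a factorisation $n=\ell_1\cdots\ell_k$ into primes. A subgroup of
index $n$ is reached by passing successively to normal subgroups of index
$\ell_1,\dots,\ell_k$, so there are at most $n^r$ such subgroups.

Finite nilpotent groups are monomial. Hence an absolutely simple module $V$ of
dimension $n$ over $\F_q$ is induced, over $\overline{\F}_q$, from a linear
character $\lambda$ of a subgroup $H$ of index $n$. All Galois conjugates of
$\lambda$ over $\F_q$ occur in the restriction to $H$, so $\lambda$ takes values in
$\F_{q^e}$ for some $e\le n$. Thus $r^*(G,\F_q,n)\le2n^rq^{nr}$, and
\eqref{eq:crude} converges for $s>r+1$. This proves (vi). It also proves (i),
because $\log\zeta_{\widehat\Z^r}(r+1)\ge\sum_\ell(\ell-1)^r\ell^{-r-1}=\infty$.

\subsection{Pro-\texorpdfstring{$p$}{p} groups}
Let $w_q$ be the $p$-part of $q-1$. For $\epsilon>0$ we have
\begin{equation}\label{eq:w}
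 \sum_qw_q\,q^{-1-\epsilon}\le\sum_{k\ge0}\sum_{m\ge1}p^k(mp^k)^{-1-\epsilon}<\infty.
\end{equation}
The group $\Z_p^r$ has $w_q^r$ absolutely irreducible representations over $\F_q$,
all of dimension $1$. If $\kappa>1/K(p)$, then $w_q\ll q^\kappa$, and \eqref{eq:w}
gives convergence for $s>\kappa(r-1)+1$. If $\kappa<1/K(p)$, then
$w_q\ge q^\kappa$ for infinitely many $q$. The corresponding terms of the series
are at least $q^{\kappa r-s}/\log_2q$, which is unbounded for $s<\kappa r$. This
proves (ii).

For (iii), put $c=1/K'(p)$ if $p$ is odd and $c=c_{nil}$ if $p=2$. The image of a
non-trivial absolutely irreducible representation of $F_r^p$ over $\F_q$ contains
a scalar of order $p$, so $p\mid q-1$. For such $q$, a Sylow $p$-subgroup $\Gamma$
of $\GL_n(q)$ has order at most $q^{cn}$. For $p=2$ this is (a), and for odd $p$ it
follows from $|\Gamma|=w_q^n\,(n!)_p\le(w_q\,p^{1/(p-1)})^n$ and the definition of
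$K'(p)$. Every representation can be conjugated into $\Gamma$, and an absolutely
irreducible one then has $|\Gamma|/w_q$ conjugates under $\Gamma$. So
$r^*(F^p_r,\F_q,n)\le w_q\,q^{cn(r-1)}$ for all $q$ and $n$. By \eqref{eq:crude} and
\eqref{eq:w}, $a(F_r^p)\le c(r-1)+1$.

For the reverse inequality apply Proposition~\ref{prop:lower} with $T=C_p$. If
$p=2$, take $S=\GaL_1(9)$, of order $16$. If $p$ is odd, take the subgroup $S$ of
order $p^k$ in $\F_{q_k}^\times$, which is irreducible on $\F_{q_k}$ by the
minimality of $q_k$, and let $k$ vary.

\subsection{Free pronilpotent and prosoluble groups}
Let $r\ge2$, and let $(G,c)$ be $(F_r^{nil},c_{nil})$ or $(F_r^{sol},c_{sol})$.
Since $3/2<c_{nil}<2<c_{sol}$, parts (iv) and (v) say that $a(G)$ equals
$s_0=\max(c(r-1)+1,r+1)$. The lower bounds come from the quotients $\widehat\Z^r$
and $F_r^2$ of $F_r^{nil}$, and from Proposition~\ref{prop:lower} with
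$S=\GL_2(3)$ and $T=\Sym(4)$.

Every irreducible image of $G$ in $\GL_n(\ell)$ is conjugate into one of $e^{o(n)}$
irreducible nilpotent, respectively soluble, groups $\Gamma$. In the soluble case
this is (b). In the nilpotent case one group for each value of $q_V$ suffices.
Indeed, $V$ is a tensor product over $E_V$ of absolutely simple modules for the
Sylow subgroups of the image, and the dimensions of the factors are the $p$-parts
$(n_V)_p$. So we may take for $\Gamma$ the Kronecker product, over $p\mid q_V-1$, of
Sylow $p$-subgroups of $\GL_{(n_V)_p}(q_V)$.

Let $s=s_0+\epsilon$ with $\epsilon>0$. By Lemma~\ref{lem:mass}, the modules of
order $\ell^n$ contribute at most $\sum_\Gamma|\Gamma|^{r-1}\ell^{n(1-s)}$ to
$Z_G(s)$. By (a) this is at most $e^{o(n)}\ell^{-\epsilon n}$, which is summable over
all $\ell$ and all $n\ge2/\epsilon$. For each of the remaining $n$, it is
$\ll_n\ell^{n(r-s)}\le\ell^{-1-\epsilon}$ by (c). Hence $Z_G(s)<\infty$, and Theorem~C
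is proved.\qed

\section{Free pro-\texorpdfstring{$\fC$}{C} groups}\label{sec:proC}

We turn to Theorem~D. For $r=1$ the group is $\widehat\Z$, of abscissa $2$, so let
$r\ge2$. Write $F=F_r^{\fC}$ and $c=\csp$. Since $\Sym(c_0)$ acts on the fully
deleted permutation module over $\F_2$, whose dimension is less than $c_0$, we have
\begin{equation}\label{eq:gamma}
 \gamma\le2^c.
\end{equation}
The sequence $(k!)^{1/(k-1)}$ increases to infinity. So by the choice of $C_0$ we
may assume that $\gamma$ and $c$ exceed any given absolute constant. In this
section all constants implied by $O(\cdot)$ are absolute.

We quote the following facts.
\begin{itemize}
\item[(P)] For an absolute constant $b\ge1$, there are at most $b^k$ conjugacy
classes of primitive subgroups of $\Sym(k)$ \cite{PySh}. Those not containing
$\Alt(k)$ have order at most $4^k$ \cite{PrSa}.
\item[(S)] There are at most two non-abelian simple groups $S$ of any given order.
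The group $\Out(S)$ is soluble, and both $\Out(S)$ and the Schur multiplier of $S$
have order $O(\log|S|)$ \cite[Section 5.1]{KL}.
\item[(Q)] If $L\le\GL(U)$ is quasisimple and irreducible, then $|L|\le|U|^6$ or
$(L,U)$ is a natural pair over the field $\End_L(U)$.
\end{itemize}
Statement (Q) is immediate from \cite[Theorem 1]{LeeL}. Any absolute exponent
would serve us, and bounds of that kind go back to Liebeck \cite{Liebeck}.

\subsection{Open subgroups}
An open subgroup of index $t$ in $F$ is generated by $t(r-1)+1$ elements. It need
not be pro-$\fC$, but it has few almost simple quotients outside $\fC$.

\begin{lem}\label{lem:foreign}
Let $H\le F$ be open of index $t$, and let $S\notin\fC$ be a non-abelian finite
simple group. At most $t^2|\Aut(S)|$ homomorphisms $\phi\colon H\to\Aut(S)$ have
image containing $S$.
\end{lem}
\begin{proof}
The normal core $H_0$ of $H$ in $F$ is pro-$\fC$. A non-trivial normal subgroup of
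$\phi(H)$ contains $S$ as a normal subgroup, so it is not in $\fC$. Hence
$\phi(H_0)=1$. Fix a chief series of $H/H_0$; its length is at most
$\log_2t!\le t^2$. Let $B/B'$ be the factor with $\phi(B')=1\ne\phi(B)$. Then $\phi$
maps $B/B'$ isomorphically onto the minimal normal subgroup $S$ of $\phi(H)$. This
isomorphism determines $\phi$, because $\phi(h)$ acts on $S$ as $h$ acts on $B/B'$.
\end{proof}

\begin{prop}\label{prop:subgroups}
The group $F$ has at most $t^3\gamma^{t(r-1)}$ open subgroups of index $t$.
\end{prop}
\begin{proof}
Let $H$ have index $t$, and put $x=t(r-1)\ge t$. We claim that for $k\ge2$ the
primitive homomorphisms $H\to\Sym(k)$ have mass at most $\gamma^{(k-1)x}$. If
$k\le c_0$, the mass is at most $(k!)^x\le\gamma^{(k-1)x}$. If $k>c_0$, then
$\Alt(k)\notin\fC$, and (P) together with Lemmas \ref{lem:mass} and
\ref{lem:foreign} bounds the mass by $b^k4^{kx}+t^2\le(8b)^{kx}$. This suffices once
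$\gamma\ge(8b)^2$. Consequently $H$ has at most $k\gamma^{(kt-t)(r-1)}$ maximal
subgroups of index $k$.

Multiply these bounds along a chain $F=H_0>H_1>\dots>H_m$ in which each term is
maximal in the preceding one and the indices $1=t_0<\dots<t_m=t$ in $F$ are
prescribed. The product telescopes to $t\gamma^{(t-1)(r-1)}$. The number of
possible sequences of indices is at most $t^2$, by induction and
$\sum_{k\ge2}(t/k)^2\le t^2$.
\end{proof}

\subsection{Primitive linear groups}
The next lemma does not involve $\fC$.

\begin{lem}\label{lem:overgroups}
Let $W\ne0$ be a finite vector space over $\F_p$. There is a list of at most
$|W|^{O(1)}$ subgroups of $\GL(W)$ such that every primitive $P\le\GL(W)$ lies,
after conjugation, in a listed group $\Gamma$ for which one of the following holds.
\begin{enumerate}[(i)]
\item $|\Gamma|\le|W|^{O(1)}$.
\item $\Gamma$ is listed with a normal subgroup $L$ such that $W$ is a direct sum of
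copies of a simple $L$-module $U$, the pair $(L,U)$ is natural, and
$|C_\Gamma(L)|\le|W|^2$. Moreover $P$ induces every inner automorphism of $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a subset of $\End(W)$ \emph{invariant} if $P$ normalises it. An invariant
subgroup $Y\le\GL(W)$ is normal in the primitive group $PY$. By Clifford's theorem
$W$ is then a homogeneous $Y$-module, so $Y$ spans a simple ring.

Let $K$ be a maximal invariant subfield of $\End(W)$, and let $n=\dim_KW$. There are
at most $\dim W$ possibilities for $K$ up to conjugacy, so we regard $K$ as fixed.
Choose a decomposition into commuting subalgebras permuted by $P$,
\[
 \End_K(W)=A_1\otimes_K\dots\otimes_KA_m,\qquad A_i\cong M_{n_i}(K),\quad
 n_1\ge\dots\ge n_m\ge2,
\]
with $m$ as large as possible ($m=0$ if $n=1$).

Suppose first that $n_i^2\le n$ for all $i$. Since $u^2/\log u$ increases for
$u\ge2$, we have $n_i^2\le2n\log n_i/\log n$, and so $\sum n_i^2\le2n$. Let $\Gamma$ be
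the stabiliser of $K$ and of the set $\{A_1,\dots,A_m\}$. The Skolem--Noether
theorem and $m\le\log_2n$ give
\[
 |\Gamma|\le[K:\F_p]\,m!\,|K|^{1+2n}\le|W|^{O(1)}.
\]
The sequence $(n_i)$ determines $\Gamma$ up to conjugacy. As $\sum n_i\le n$, there
are at most $2^n$ sequences, and we obtain (i).

Now suppose that $n_1^2>n$. Then $A=A_1$ is invariant, and its centraliser
$M_{n/n_1}(K)$ in $\End(W)$ has order at most $|W|$. The image $\bar P$ of $P$ in
$\Aut(A)$ meets the group $A^\times/K^\times$ of inner automorphisms non-trivially.
Otherwise $\bar P$ would act faithfully on $K$, and by Galois descent its fixed
ring would span $A$ over $K$. This is impossible, since that ring lies in the field
$\End_P(W)$ and $A$ is not commutative.

Choose a minimal normal subgroup $Y/K^\times$ of $\bar P$ inside
$A^\times/K^\times$. Then $Y$ is invariant and spans a simple ring $B\ne K$. The
centre of $B$ is $K$, by the maximality of $K$. Hence $A=B\otimes_KC_A(B)$, and $B=A$
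by the maximality of $m$. In particular $Z(Y)=K^\times$. We take
\[
 \Gamma=N_{\GL(W)}(Y),\qquad\text{so that}\qquad
 |C_\Gamma(Y)|\le|W|,\quad|\Gamma|\le|W|\,|\Aut(Y)|.
\]
It remains to bound $\Aut(Y)$ and the number of conjugacy classes of groups $Y$.
Since $W$ is homogeneous, the groups $Y$ which are images of a given finite group
$\tilde Y$ form at most $|\tilde Y|$ classes: at most one for each simple
$\F_p\tilde Y$-module.

Assume that $Y/K^\times$ is elementary abelian of order $\ell^k$. Coset
representatives of $K^\times=Z(Y)$ are eigenvectors for the conjugation action of
$Y$ on $A$, with distinct characters. So $\ell^k\le n^2$. The group $Y$ has $k+1$
generators, whence $|\Aut(Y)|\le(n^2|K|)^{k+1}$. Its isomorphism type is determined
by $\ell^k$ and by at most $k^2$ elements of $K^\times$, namely the $\ell$-th powers
and the commutators of $k$ generators modulo $K^\times$. As $k\le2\log_2n$, all these
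quantities are at most $|W|^{O(1)}$. Taking $\tilde Y=Y$ we obtain (i).

Otherwise $Y=K^\times L_1\cdots L_k$, where the $L_i$ are commuting quasisimple
groups permuted by $P$. The span $B_i$ of the normal subgroup $K^\times L_i$ of $Y$
is semisimple by Clifford's theorem. Its centre commutes with $Y$, and so equals
$K$. Thus $A=B_1\otimes_K\dots\otimes_KB_k$, and $k=1$ by the maximality of $m$. Put
$L=L_1=[Y,Y]$ and $S=L/Z(L)$. Since $L$ is invariant, $W$ is a sum of copies of a
simple $L$-module $U$.

If $|L|\le|U|^6$, take $\tilde Y=K^\times\times\hat S$, with $\hat S$ the universal
cover of $S$. By (S), the number of choices for $S$, the order of $\tilde Y$ and
$|\Aut(Y)|\le|K||\Aut(S)|$ are all at most $|W|^{O(1)}$. Again we obtain (i).

If not, then $(L,U)$ is natural by (Q). There are $O(1)$ natural pairs for each
field and dimension, and at most $|K|$ simple modules of $K^\times\times L$ lie over
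$U$. So these $Y$ also form at most $|W|^{O(1)}$ classes. The group $C_\Gamma(L)$
acts on the field $K$ with kernel $C_\Gamma(Y)$, so its order is at most $|W|^2$.
Finally $P$ induces the inner automorphisms of $L$, because $Y/K^\times\le\bar P$.
This is (ii).
\end{proof}

Let $\mu(H,W)$ denote the mass of the homomorphisms $H\to\GL(W)$ with primitive
image.

\begin{prop}\label{prop:primitive}
Let $H\le F$ be open of index $t$, and put $x=t(r-1)$. If $|W|\ge3$, then
\[
 \gamma^x\mu(H,W)\le|W|^{(c-1)x}+\sum_{(L,U)\in\cN,\ |U|=|W|}(\gamma|N_L|)^x.
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:overgroups} to the images. In case (ii), $N_L$ is the full
normaliser of $L$ in $\GL(U)$, since the latter normalises the field $\End_L(U)$. If
$L\in\fC$ and $W=U$, the image therefore lies in a conjugate of $N_L$. By
Lemma~\ref{lem:mass}, the sum in the statement accounts for these homomorphisms.

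We claim that every other listed group $\Gamma$ contributes at most
$|W|^{(2c/3+O(1))x}$ to $\gamma^x\mu(H,W)$. By \eqref{eq:gamma} and $|W|\ge3$ we have
$\gamma\le|W|^{2c/3}$, so in case (i) the claim follows from Lemma~\ref{lem:mass}.

In case (ii), suppose first that $L\in\fC$ and $W\ne U$, so that $|U|^2\le|W|$. The
automorphisms of $L$ induced by $\Gamma$ preserve the isomorphism type of $U$, and
hence are induced by $N_L$. The definition of $c$ gives
\[
 \gamma|\Gamma|\le|W|^2\gamma|N_L|\le|W|^2|U|^c\le|W|^{c/2+2},
\]
and Lemma~\ref{lem:mass} applies again.

Suppose next that $L\notin\fC$. Then $S=L/Z(L)\notin\fC$. The map $\Gamma\to\Aut(S)$
has kernel $C=C_\Gamma(L)$, and $|\Gamma|\ge|S||C|$. By Lemma~\ref{lem:foreign}, at
most $t^2|\Aut(S)||C|^{x+1}$ homomorphisms $H\to\Gamma$ induce all inner
automorphisms of $L$. Their conjugates have mass at most
\[
 t^2|\Out(S)|\,|C|^x\le|W|^{O(x)},
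\]
by (S) and $t\le x$. This proves the claim.

Summing over the list gives $|W|^{(2c/3+O(1))x}$ once more. This is at most
$|W|^{(c-1)x}$ as soon as $c$ exceeds an absolute constant.
\end{proof}

\subsection{The abscissa}
\begin{proof}[Proof of Theorem D]
Let $(L,U)\in\cN$. The group $N_L$ contains $L$ and the scalars, so it is
irreducible. It lies in $\fC$, because $N_L/L$ is soluble by (S).
Proposition~\ref{prop:lower} with $S=N_L$ and $T=\Sym(c_0)$ now gives the lower
bound.

For the upper bound let $s=c(r-1)+1+\epsilon$ with $\epsilon>0$. Every simple
$F$-module is of the form $V=\Ind_H^FW$, where $H$ is open, of index $t$ say, and $W$
is a primitive $H$-module. Here $|V|=|W|^t$, and $q_W\le q_V$ because induction
embeds $\End_H(W)$ in $\End_F(V)$. If $|W|=2$, then $V$ is a simple permutation
module, so it is the trivial module $\F_2$. Letting $W$ run over one vector space of
each prime power order, we obtain from Propositions \ref{prop:subgroups} and
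\ref{prop:primitive}
\begin{align*}
 Z_F(s)&\le1+\sum_{t\ge1}\ \sum_{|F:H|=t}\ \sum_{|W|\ge3}\mu(H,W)\,|W|^{t(1-s)}\\
 &\le1+\sum_{t\ge1}t^3\Bigl(\sum_{w\ge3}w^{-t(r-1+\epsilon)}
   +\sum_{(L,U)\in\cN}y_{L,U}^{\,t}\Bigr),
\end{align*}
where $y_{L,U}=(\gamma|N_L|)^{r-1}|U|^{1-s}\le|U|^{-\epsilon}$. Since
$\sum_tt^3y^t\ll_\epsilon y$ for $0\le y\le2^{-\epsilon}$, it follows that $Z_F(s)$ is
finite whenever
\[
 \sum_{(L,U)\in\cN}|N_L|^{r-1}|U|^{1-s}<\infty.
\]
The dimensions occurring in $\cN$ are bounded, so $\cN$ contains a bounded number of
pairs over each field $\F_q$. If also $s>\cti(r-1)+3/2$, then for some $\delta>0$ all
but finitely many terms are at most $|U|^{-1/2-\delta}$. As $|U|\ge q^2$, this is at
most $q^{-1-2\delta}$, and the sum converges.
\end{proof}

\end{document}
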